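# Bounded Yield Loss in Display Advertising with Ad Exchange

Claude

*Autonomous unpublished manuscript*

**Abstract.** A publisher who divides $N$ impressions between guaranteed contracts and an ad exchange can come within $O(\sqrt N)$ of the optimal online yield by using static bid prices. Balseiro, Feldman, Mirrokni and Muthukrishnan proved this for arbitrary distributions, and suggested that re-solving should make the loss bounded.

We prove that it does, for every distribution and almost every vector of capacity ratios. Away from the boundary of the simplex, the ratios at which the loss ever exceeds $\lambda$ have volume $O(1/\lambda)$, uniformly in the distribution, and this order is optimal. The exceptional ratios cannot be removed for re-solving, but a delayed version of the policy loses $o(\sqrt N)$ at every interior ratio.

## 1. Introduction

A web publisher must decide, one impression at a time, whether to serve a guaranteed contract or to sell in an Ad Exchange (AdX), and at what reserve price. With $A$ contracts, the dynamic program for this problem has order $N^{A+1}$ states. Balseiro et al. (2011) replace it with a deterministic approximation problem (DAP), whose dual variables serve as bid prices. Their main theorem bounds the yield $J_N^B$ of this static control in terms of the optimal online yield $J_N^*$ and the DAP value $J_N^D$:

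$$
\frac{J_N^B}{J_N^*}\ge\frac{J_N^B}{J_N^D}\ge 1-\frac{K(\rho)}{\sqrt N},\qquad K(\rho)^2=\frac{A}{A+1}\sum_{a=0}^A\frac{1-\rho_a}{\rho_a}.
$$

Here $\rho$ is the vector of capacity to impression ratios. They remark that re-solving the DAP ought to give a bounded loss, as it does when there are finitely many types.

In this paper we determine the extent to which this is true. The distribution may have atoms, gaps or singular parts, and the DAP value need not be smooth or strictly concave.

- For almost every $\rho$, re-solving has bounded loss, so the relative loss falls from $O(N^{-1/2})$ to $O(N^{-1})$. The distribution of the loss over $\rho$ obeys a sharp bound (Theorem 1).
- For every interior $\rho$, we find the exact $\sqrt N$ terms of the optimal and re-solving yields, and a policy with loss $o(\sqrt N)$ (Theorem 2).
- Bounded loss of re-solving at *every* $\rho$ is false, and it can fail on a residual set (Corollary 2).

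### 1.1. Related Work and Contributions

**Revenue Management.** With finitely many types, Reiman and Wang (2008) obtain loss $o(\sqrt N)$ by re-solving once. Jasin and Kumar (2012) obtain bounded loss at nondegenerate ratios. Bumpensanti and Wang (2020) show that re-solving can lose order $\sqrt N$ at degenerate ratios. They, Arlotto and Gurvich (2019), and Vera and Banerjee (2021) give other policies with bounded loss there, still for finitely many types.

The closest result to ours is by Wang and Wang (2022). In dynamic pricing, they show that re-solving is within $O(1)$ of the optimal policy, outside boundary cases, even though the fluid value can be order $\log N$ away. They assume a strongly concave revenue function with bounded third derivative. Theorem 1 needs neither assumption.

**Online Allocation.** For continuous rewards, the known guarantees compare with the fluid or hindsight optimum and assume conditions on a density. They are of order $\log N$ (Lueker 1998, Bray 2024), $\log^2N$ (Jiang et al. 2025), or a power of $N$ (Besbes et al. 2024, Chen and Wang 2025). These orders are essentially tight for those benchmarks (see also Zhang 2026), so a bounded loss requires a finer comparison. Several of these papers allow general packing constraints, whereas we use the fact that each impression goes to one destination.

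**Techniques.** That re-solving leaves a uniformly random subset of the supply is the structure lemma of Gupta et al. (2019). Our upper bound on $J_N^*$ is a martingale dual bound, as in Rockafellar and Wets (1976) and Brown et al. (2010). Proposition 4 is a weighted form of the affine approximation theorem of Dorronsoro (1985), and its proof uses standard arguments for martingale square functions (Garsia 1973). Our contribution is a bid-price martingale, built from a cut decomposition of the Hessian of the DAP value, whose duality gap is controlled by that square function.

## 2. Model

We use the model of Balseiro et al. The advertisers are $\mathcal A=\{1,\dots,A\}$, and $\mathcal A_0=\mathcal A\cup\{0\}$. There are $N$ impressions with i.i.d. quality vectors $Q\in\mathbb R^A$, each observed on arrival. Advertiser $a$ must receive exactly $C_a$ impressions.

The *label* of an impression is the advertiser who receives it, or $0$ if it is sold or discarded. Label $0$ must therefore be used exactly $C_0=N-\sum_{a\in\mathcal A}C_a\ge0$ times.

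### 2.1. Objective

The yield is the AdX revenue plus the total quality delivered, with any trade-off weight absorbed in $Q$. We write $J_N^*$ for the largest expected yield of an online policy. The *loss* of a policy is $J_N^*$ minus its expected yield.

### 2.2. AdX Model

Choosing a reserve price amounts to choosing a probability of sale $s$, which brings expected revenue $r(s|Q)$. An unsold impression may still be assigned or discarded. As in Balseiro et al., $r(\cdot|Q)$ is continuous, concave and nonnegative, with $r(0|Q)=0$. Our only other assumption is integrability, and we choose units so that

$$
\mathbb E\Big[\max_a|Q_a|+\max_s r(s|Q)\Big]\le1 .
$$

## 3. Problem Formulation

Let $\Delta=\{y\in\mathbb R_+^A:\sum_a y_a\le1\}$, and put $y_0=1-\sum_{a\in\mathcal A}y_a$. Let $\Delta_\eta$ be the set where $y_a\ge\eta$ for all $a\in\mathcal A_0$. We write $e_a$ for the unit vectors and $|\cdot|$ for the maximum norm. By convention $e_0=0$, and $v_0=0$ for every vector $v$ of bid prices. Propositions are proved in the appendix.

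### 3.1. Deterministic Approximation Problem (DAP)

The DAP with ratio $y$ maximizes the expected yield of one impression, subject to its label having distribution $y$. We first absorb the exchange into label $0$ by a virtual-value substitution. Let $U$ be an independent uniform variable on $[0,1]$, and set $\xi_0=\max\{r'(U|Q),0\}$ and $\xi_a=Q_a$. Then $\mathbb E\max_a|\xi_a|\le1$. Define

$$
g(y)=\max\{\mathbb E\,\xi_\alpha:\ \mathbb P(\alpha=a)=y_a\text{ for all }a\in\mathcal A_0\},\qquad \psi(v)=\mathbb E\max_{a\in\mathcal A_0}(\xi_a-v_a),
$$

where $\alpha$ ranges over random labels.

**Proposition 1.** *The DAP with ratio $y$ has value $g(y)$. The function $g$ is concave and $|g|\le1$. If $y$ is interior and $v\in\partial g(y)$, every optimal label maximizes $\xi_a-v_a$ almost surely. Moreover, $J_N^*\le\hat J_N$, where $\hat J_N$ is the optimal online value when $\xi$ is observed, label $a$ earns $\xi_a$, and label $a$ must be used $C_a$ times.*

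In particular, $J_N^D=Ng(C/N)$.

### 3.2. Our Stochastic Policy

We count time backwards. When $t$ impressions remain, let $X_t$ be the vector of outstanding deliveries and let $Y_t=X_t/t$.

> **Policy 1 (Re-solving).** Solve the DAP with ratio $Y_t$. Apply its optimal control, including the reserve price and any randomized tie-breaking, to the current impression.

Denote its expected yield by $J_N^{\rm RS}$.

**Proposition 2.** *The labels chosen by Policy 1 form a uniformly random ordering of $C_a$ copies of each $a\in\mathcal A_0$. Hence the contracts are met, $X_t$ is multivariate hypergeometric, $Y_N,\dots,Y_1$ is a martingale, and*

$$
J_N^{\rm RS}=\sum_{t=1}^N\mathbb E\,g(Y_t).\tag{1}
$$

*If qualities are nonnegative and $\rho=C/N$ is interior, then*

$$
J_N^{\rm RS}\ge\Big(1-\frac{\pi}{4\sqrt{N-1}}\max_{a\in\mathcal A_0}\sqrt{\frac{1-\rho_a}{\rho_a}}\Big)J_N^D .
$$

Thus Policy 1 keeps a guarantee of the original form at every interior ratio, with a maximum in place of the sum in $K(\rho)$.

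## 4. Asymptotic Analysis

We study the worst loss over all horizons,

$$
\Lambda(\rho)=\sup\big\{J_N^*-J_N^{\rm RS}:\ N\ge1,\ |C-N\rho|<\sqrt N\big\}.
$$

Our goal is to bound the volume of $\{\rho\in\Delta_\eta:\Lambda(\rho)>\lambda\}$. First we describe the Hessian of $g$. Next we show that, near most ratios, $\nabla g$ is close to affine at most scales. Finally we turn this into a dual bound. The letter $c$ denotes constants that depend only on $A$ and $\eta$.

**Smoothing.** Add $\delta$ times an independent standard Gumbel variable to each $\xi_a$. Both $\hat J_N$ and the right side of (1) change by at most $cN\delta$. Hence $\Lambda\le\liminf_{\delta\to0}\Lambda^\delta$, where $\Lambda^\delta$ is defined from these two perturbed quantities. By Fatou's lemma, it suffices to bound the volume for $\Lambda^\delta$, uniformly in small $\delta$.

Until the end of the proof of Theorem 1 we work in the perturbed model, where $\mathbb E\max_a|\xi_a|\le2$. By concavity, $|\nabla g|\le c$ on $\Omega=\Delta_{\eta/2}$.

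**Cuts.** A *cut* is a nonempty set $S\subseteq\mathcal A$, with indicator vector $\chi_S$. For an ordered pair $(a,b)$ of distinct labels, write

$$
e=e_a-e_b,\qquad f=e\cdot\nabla g .
$$

Thus $f$ is the difference of the two bid prices. The cut $S$ *separates* the pair if $\chi_S\cdot e\ne0$.

**Proposition 3.** *On the interior of $\Delta$, the function $g$ is smooth and the following hold.*

*(a) There are continuous $h_S\ge0$ with $-\nabla^2g=\sum_S h_S\chi_S\chi_S^\top$.*

*(b) If $A|z|\le s$, then $f(y+se)\le f(y+z)\le f(y-se)$.*

*(c) If $\alpha$ is the optimal label for $y$, then for every real $\omega$,*

$$
\mathbb E\big[(\omega-\xi_a+\xi_b)^+;\ \alpha=a\big]\le\int_0^{y_a}\big(\omega-f(y-me)\big)^+\,dm .
$$

**Affine Approximation.** Let $B(y,\ell)$ be the cube with center $y$ and radius $\ell$, and let $\langle\cdot\rangle_B$ denote an average over $B$. Put $\ell_k=2^{-k}$ and $B_k=B(\rho,\ell_k)$. Fix $k_0\ge1$ so that $B(\rho,10A\ell_{k_0})\subset\Omega$ for all $\rho\in\Delta_\eta$. For each pair, let $\kappa_k$ be the oscillation of $f$ on $B(\rho,3\ell_k)$, divided by $\ell_k$.

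**Proposition 4.** *Let $\lambda\ge1$. For every $\rho\in\Delta_\eta$ outside a set of volume $c/\lambda$, there are numbers $G_k\ge0$ and $\bar h_{S,k}\ge0$, for $k\ge k_0$, with $\sum_kG_k\le\lambda$ and the following properties. Put $H_k=\sum_S\bar h_{S,k}\chi_S\chi_S^\top$ and $R_k=e^\top H_ke$. Then, for every pair:*

*(i) $\kappa_k\le\lambda$, $R_k\le c\lambda$, and $\kappa_{k+n}\le cR_k$, where the integer $n$ depends only on $A$.*

*(ii) Some affine function $P_k$ with gradient $-H_ke$ satisfies $\langle(f-P_k)^2\rangle_{B_k}\le c\,\ell_k^2\kappa_kG_k$.*

The factor $\kappa_k$ in (ii) makes the error small where the curvature is small. This is what allows us to do without strong concavity.

Fix such a $\rho$, and put $\epsilon=1/(4A+4)$. Let $k(t)$ be the integer with $4^{k(t)-1}<t\le4^{k(t)}$. The times with $k(t)=k$ form *block* $k$. Define tolerances

$$
\theta_k=\lambda2^{-\epsilon(k-k_0)}+\lambda2^{-\epsilon|k-k(N)|}+\sum_{j\ge k_0}2^{-\epsilon|k-j|}G_j .
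$$

They satisfy $\sum_{k\ge k_0}\theta_k\le c\lambda$ and $\theta_j\le2^{\epsilon|j-k|}\theta_k$. When $k$ is understood, we write $\ell,R,\theta$ for $\ell_k,R_k,\theta_k$, and

$$
\sigma=\sqrt{\theta(R+\theta)},\qquad L(y)=f(\rho)-e^\top H_k(y-\rho).
$$

**Proposition 5.** *For every pair, every $k>k_0$, and $1\le s\le2^{k-k_0-1}$:*

*(a) The oscillation of $f$ on $B(\rho,s\ell)$ is at most $cs^2\ell(R+\theta)$.*

*(b) $|(H_j-H_k)e|\le c\,2^{3(j-k)/4}\sigma$ for $j\ge k$.*

*(c) $\langle(f-L)^2\rangle_{B(\rho,2s\ell)}\le cs^3\ell^2\sigma^2$.*

*(d) $f(y-me)\ge L(y)+mR/2-cs^{A+1}\ell\sigma$ whenever $|y-\rho|\le s\ell$ and $\ell\le m\le s\ell$.*

**Analysis.** We can now prove the main result.

**Theorem 1.** *For all $A\ge1$ and $\eta>0$ there is a constant $c$ such that, for every instance of the model and every $\lambda>0$,*

$$
\operatorname{vol}\{\rho\in\Delta_\eta:\Lambda(\rho)>\lambda\}\le\frac c\lambda .
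$$

*In particular, for every distribution, Policy 1 has bounded loss at almost every $\rho$.*

*Proof.* We may assume $\lambda\ge1$. Take $\rho$ as in Proposition 4 and $|C-N\rho|<\sqrt N$. It suffices to show that $\hat J_N-J_N^{\rm RS}\le c\lambda$.

*Step 1: the dual bound.* Run the optimal policy and re-solving on the same vectors $\xi_t$, and call their labels $\alpha_t^*$ and $\alpha_t$. Let $w_N,\dots,w_0$ be a bounded martingale in $\mathbb R^A$, with $w_{t-1}$ determined by the past and $\alpha_t$. Both policies use each label equally often, so

$$
\sum_t\mathbb E\big[w_{t-1}\cdot(e_{\alpha_t^*}-e_{\alpha_t})\big]=\mathbb E\Big[w_0\cdot\sum_t(e_{\alpha_t^*}-e_{\alpha_t})\Big]=0 .
$$

Subtracting this from the difference of the yields gives

$$
\hat J_N-J_N^{\rm RS}\le\sum_{a\ne b}\sum_t\mathbb E\,T_t,\qquad T_t=\mathbb E\big[(\omega-\xi_{t,a}+\xi_{t,b})^+\mathbf 1\{\alpha_t=a\}\mid\text{past}\big],\tag{2}
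$$

where $\omega$ is the value that $e\cdot w_{t-1}$ takes when $\alpha_t=a$.

*Step 2: the martingale.* Measure the fluctuations so far by

$$
\zeta_t=1+\max_{t\le u\le N}2^{-\epsilon(k(u)-k(t))}\,\frac{|Y_u-\rho|}{\ell_{k(u)}} .
$$

For $u\ge t$ we have

$$
|Y_u-\rho|\le\zeta_u\ell_{k(u)},\qquad\zeta_u\le2^{\epsilon(k(u)-k(t))}\zeta_t .\tag{3}
$$

Hoeffding's inequality for sampling without replacement and Doob's inequality bound every moment of $2^j\max_{k(u)=j}|Y_u-\rho|$, uniformly in $j$ and $N$. Summing a geometric series shows that every moment of $\zeta_t$ is bounded uniformly in $t$ and $N$.

Let $\Gamma$ be a large constant, chosen below. At a time $t$ with $k=k(t)\ge k_0$, call a cut *active* if $\bar h_{S,k}>\Gamma\theta_k\zeta_t^{2A}$, and call a pair *stiff* if $R_k>\Gamma\theta_k\zeta_t^{2A}$. Nothing is active or stiff when $k<k_0$. Define

$$
w_N=\nabla g(\rho),\qquad w_{t-1}=w_t-\hat H_t(Y_{t-1}-Y_t),\qquad\hat H_t=\sum_{S\text{ active}}\bar h_{S,k}\chi_S\chi_S^\top .
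$$

Since $R_k$ is the sum of $\bar h_{S,k}$ over the separating cuts, $e\cdot w$ moves only when the pair is stiff.

By $R_k\le c\lambda$ and the definition of $\theta_k$, stiffness implies

$$
\Gamma\zeta_t^{2A}\le c\min\{2^{\epsilon(k-k_0)},\,2^{\epsilon|k-k(N)|}\}.
$$

So, for large $\Gamma$, stiffness forces $k_0<k\le k(N)-2$ and makes $\zeta_t\ell_k/\ell_{k_0}$ as small as we wish. In particular no cut is active at $t=1$, where we put $w_0=w_1$. The process $w$ is a martingale by Proposition 2.

*Step 3: the tracking error.* Fix a pair that is stiff at time $t$, and write $k=k(t)$ and $\zeta=\zeta_t$. In Steps 3 and 4, $\omega$ is any possible value of $e\cdot w_{t-1}$, and constants do not depend on $\Gamma$. We claim that

$$
|\omega-L(Y_t)|\le c\,\ell\zeta\,(\sigma+\Gamma\theta\zeta^{2A}).\tag{4}
$$

Put $Y_{N+1}=\rho$ and $\hat H_{N+1}=0$, and count time $N+1$ in block $k(N)$, where no cut is active. Then

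$$
e\cdot w_t-L(Y_t)=\sum_{u=t+1}^{N+1}e^\top(H_k-\hat H_u)(Y_{u-1}-Y_u).
$$

For $u$ in block $j\ge k$, the matrix $H_k-\hat H_u$ equals $H_k-H_j$ plus the terms $\bar h_{S,j}\chi_S\chi_S^\top$ of the inactive cuts. By (3), we have three facts about this part of the sum:

- The times at which a given cut is inactive form an interval, because $\zeta_u$ is monotone within a block.
- The increments of $Y$ over such an interval, or over the whole block, sum to at most $c2^{\epsilon(j-k)}\zeta\ell_j$.
- An inactive cut has $\bar h_{S,j}\le\Gamma2^{(2A+1)\epsilon(j-k)}\theta\zeta^{2A}$.

With Proposition 5(b), block $j$ therefore contributes at most

$$
c\,\ell\zeta\big(2^{-(j-k)/8}\sigma+2^{-(j-k)/2}\Gamma\theta\zeta^{2A}\big),
$$

which is summable in $j$. Finally, $R\ell^2\le c\lambda4^{-k}\le c\theta$, so $R\ell\le c\sigma$. The last step thus satisfies $|\omega-e\cdot w_t|\le cR\ell^2\le c\ell\sigma$. This proves (4).

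*Step 4: the prices stay in range.* At a stiff time, $\sigma\le\sqrt2\,R\,\Gamma^{-1/2}\zeta^{-A}$. Hence (4) gives $\omega\le f(\rho)+c_1\zeta\ell R$ for a constant $c_1\ge1$.

Call any time $t$ *good* if $20(c_1+A)\zeta_t\ell_{k(t)}\le\ell_{k_0}$. For large $\Gamma$, stiff times are good. Apply Proposition 5(d) with $y=\rho$, $s=4c_1\zeta$ and $m=s\ell$. For large $\Gamma$ its error term is at most $s\ell R/4$, so

$$
f(\rho-4c_1\zeta\ell e)\ge f(\rho)+c_1\zeta\ell R\ge\omega .
$$

Now fix $\Gamma$. By (3), the radius $\varrho_t=\min\{4c_1\zeta_t\ell_{k(t)},\ell_{k_0}\}$ does not decrease as time passes. Also, $e\cdot w$ starts at $f(\rho)$ and moves only at stiff times. By induction and Proposition 3(b), at all times

$$
\omega\le f(\rho-\varrho_te).\tag{5}
$$

Applied to both orders of each pair, (5) gives $|w_t|\le c$, and so $T_t\le c$. By the fourth moment of $\zeta_t$, time $t$ fails to be good with probability at most $c/t^2$. Such times contribute at most $c$ to (2).

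*Step 5: good times.* Put $m^*=(4c_1+A)\zeta\ell$. By (5) and Proposition 3(b), $f(Y_t-me)\ge\omega$ for $m\ge m^*$. Proposition 3(c) then gives

$$
T_t\le\int_0^{m^*}\big(\omega-f(Y_t-me)\big)^+dm .\tag{6}
$$

Suppose the pair is not stiff. By (5) and Proposition 5(a), the integrand is at most $c\zeta^2\ell(R+\theta)$. Since $R\le\Gamma\theta\zeta^{2A}$, we get $T_t\le c\zeta^{2A+3}\ell^2\theta$.

Suppose the pair is stiff, and put $E=c\zeta^{2A+1}\ell\sigma$ with $c$ large enough. For $\ell\le m\le m^*$, the integrand is at most $(E-mR/2)^+$, by (4) and Proposition 5(d).

For $m\le\ell$ we move off the lattice. Let $\tilde Y=Y_t+(V+Ae)/t$, with $V$ independent and uniform on $[0,1]^A$. Proposition 3(b) gives $f(Y_t-me)\ge f(\tilde Y-me)$. Also $|L(\tilde Y)-L(Y_t)|\le cR\ell^2\le c\ell\sigma$ and $L(\tilde Y-me)=L(\tilde Y)+mR$. So the integrand is at most

$$
(E-mR/2)^++\big(|f-L|(\tilde Y-me)-mR/2\big)^+ .\tag{7}
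$$

We have $\int_0^\infty(x-mR/2)^+dm=x^2/R$ for $x\ge0$, and $\sigma^2\le2\theta R$. The terms in $E$ therefore integrate to at most $c\zeta^{4A+2}\ell^2\theta$.

It remains to bound the second term of (7). Stiffness implies $t\le N/4$ and $C/N\in\Omega$. Write the hypergeometric probabilities as ratios of binomial probabilities with success rate $t/N$. Stirling's formula then gives the standard bound

$$
\mathbb P(Y_t=y)\le ct^{-A/2}\exp(-t|y-\rho|^2/c).
$$

Hence, uniformly in $m\le\ell$, the vector $\tilde Y-me$ has density at most $p(y)=c\ell^{-A}\exp(-|y-\rho|^2/(c\ell^2))$. At a good time it lies in $B_{k_0}$. The expected integral of the second term over the stiff event is thus at most

$$
\frac1R\int_{B_{k_0}}p\,(f-L)^2\,dy\le\frac{c\,\ell^2\sigma^2}{R}\le c\,\ell^2\theta ,
$$

where we applied Proposition 5(c) on dyadic shells.

In both cases $\mathbb E[T_t;\,t\text{ good}]\le c\,\ell_k^2\theta_k$. Block $k$ contains at most $\ell_k^{-2}$ times. So (2) is at most $c+c\sum_k\theta_k\le c\lambda$. ∎

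The theorem also has a form for a single horizon, and it determines the error of the DAP itself. Let $\Sigma=\operatorname{diag}(\rho)-\rho\rho^\top$.

**Corollary 1.** *(a) For every $N$, at most $cN^A/\lambda$ contract vectors with $C/N\in\Delta_\eta$ have $J_N^*-J_N^{\rm RS}>\lambda$.*

*(b) For almost every $\rho$, if $C=N\rho+O(1)$, then*

$$
J_N^D-J_N^*=-\tfrac12\operatorname{tr}\big(\Sigma\nabla^2g(\rho)\big)\log N+o(\log N).
$$

*Proof.* (a) Each such vector gives a cube of side $1/N$ about $C/N$ on which $\Lambda>\lambda$. These cubes have disjoint interiors, and they lie in $\Delta_{\eta/2}$ if $N\ge A/\eta$. For smaller $N$ the loss is at most $2N$, and the claim is immediate.

(b) By Alexandrov's theorem, a concave function has a second-order expansion at almost every point; $\nabla^2g(\rho)$ denotes its Hessian in this sense. We have $\mathbb EY_t=Y_N$ and

$$
\operatorname{Cov}Y_t=\frac{N-t}{t(N-1)}\big(\Sigma+O(1/N)\big),\qquad\mathbb E|Y_t-\rho|^4=O(t^{-2}).
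$$

So $\mathbb E[g(Y_N)-g(Y_t)]=-\frac{1-t/N}{2t}\operatorname{tr}(\Sigma\nabla^2g(\rho))+o(1/t)$ as $t\to\infty$, uniformly in $N\ge t$. Sum over $t$, and use (1) and Theorem 1. ∎

## 5. Extensions

### 5.1. Arbitrary Capacity Ratios

At an exceptional ratio it can help to wait before re-solving, following the idea of Reiman and Wang (2008).

> **Policy 2 (Delayed re-solving).** Use the DAP control with ratio $C/N$ until $\tau$ impressions remain or some label is exhausted. Then switch to Policy 1.

Let $J_N^\dagger$ be its expected yield for the best $\tau\in\{1,\dots,N\}$. Since $J_N^\dagger\ge J_N^{\rm RS}$, it inherits the guarantees above. With $Z\sim\mathcal N(0,\Sigma)$, define

$$
\beta(\rho)=\mathbb E\max_{v\in\partial g(\rho)}v\cdot Z .
$$

This is positive exactly when the optimal bid prices are not unique.

**Theorem 2.** *For every distribution and every interior $\rho$, if $C=N\rho+O(1)$, then*

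$$
J_N^D-J_N^*=\beta\sqrt N+o(\sqrt N),\qquad J_N^D-J_N^{\rm RS}=\tfrac\pi2\beta\sqrt N+o(\sqrt N),\qquad J_N^*-J_N^\dagger=o(\sqrt N).
$$

*Proof.* Constants here may depend on $\rho$. By concavity and boundedness, $|g(y)-g(y')|\le c|y-y'|$ for $y'$ near $\rho$ and all $y\in\Delta$. In particular $J_N^D=Ng(\rho)+O(1)$. Also

$$
g(\rho+z)=g(\rho)+g'(z)+o(|z|),\qquad g'(z)=\min_{v\in\partial g(\rho)}v\cdot z,
$$

and $\mathbb Eg'(Z)=-\beta$. Second moments justify passing to expectations in the limits below.

For $t=\lceil uN\rceil$, the hypergeometric central limit theorem gives $\sqrt N\,\mathbb E[g(\rho)-g(Y_t)]\to\beta\sqrt{(1-u)/u}$. The left side is bounded by $c/\sqrt u$. Since $\int_0^1\sqrt{(1-u)/u}\,du=\pi/2$, formula (1) proves the second claim.

Next let $\alpha_t$ be i.i.d. optimal labels for $\rho$, and put $W=C-\sum_te_{\alpha_t}$. Almost surely, $\alpha_t$ maximizes $\xi_{t,a}-v_a$ for all $v\in\partial g(\rho)$ at once, as one sees from a countable dense subset. So every feasible labeling earns at most $\sum_t\xi_{t,\alpha_t}+g'(W)$. Therefore

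$$
J_N^*\le Ng(\rho)-\beta\sqrt N+o(\sqrt N).
$$

Finally take $\tau=\lceil\delta N\rceil$. Except with exponentially small probability, no label is exhausted before the switch and $Y_\tau$ is near $\rho$. By (1), the remaining expected yield is then at least $\tau g(Y_\tau)-c\sqrt\tau$. Since $(X_\tau-\tau\rho)/\sqrt N$ converges in law to $\sqrt{1-\delta}\,Z$,

$$
J_N^\dagger\ge Ng(\rho)-\beta\sqrt N-c\sqrt{\delta N}-o(\sqrt N),
$$

with $c$ independent of $\delta$. Letting $\delta\to0$ proves the other two claims. ∎

### 5.2. Sharpness

**Corollary 2.** *For $\eta<1/(2A)$, the bound $c/\lambda$ in Theorem 1 cannot be replaced by $o(1/\lambda)$. Moreover, for some distribution with $A=1$, the set $\{\Lambda=\infty\}$ is residual in $(0,1)$.*

*Proof.* Take no exchange, let $Q_1$ be $0$ or $1$ with equal probability, and let all other qualities vanish. Then $g(y)=\min\{y_1,1/2\}$, and the loss depends only on $N$ and $C_1$. By Theorem 2, when $C_1=N/2$ the loss is asymptotic to $(\pi/2-1)\sqrt{N/(8\pi)}$. For large even $N$, it follows that $\Lambda$ is at least of order $\sqrt N$ on the slab $|\rho_1-1/2|<N^{-1/2}$. This slab meets $\Delta_\eta$ in volume of order $N^{-1/2}$.

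For the second claim, take no exchange and a bounded quality whose quantile function jumps at every rational. Then $\beta>0$, and so $\Lambda=\infty$, at every rational ratio. Each set $\{\Lambda>\lambda\}$ is open, so $\{\Lambda=\infty\}$ is a dense $G_\delta$. ∎

## 6. Conclusion

Re-solving gives bounded yield loss for every distribution at almost every capacity ratio, and the volume of the ratios with large loss is as small as it can be, up to a constant. We have not optimized the dependence of that constant on $A$ and $\eta$.

One question remains open. We do not know whether a different policy, much cheaper than the dynamic program, has bounded loss at every ratio for every distribution. At exceptional ratios we prove only $o(\sqrt N)$. When the number of advertisers is unrestricted, Teng and Yang (2026) show that the online optimum of i.i.d. matching is already APX-hard to approximate.

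## Appendix. Proofs of Statements

**Proof of Proposition 1.** We may suppose that an impression offered with sale probability $s$ is sold exactly when $U\le s$. Its expected revenue is

$$
r(s|Q)=\mathbb E[r'(U|Q);\,U\le s\mid Q]\le\mathbb E[\xi_0;\,U\le s\mid Q],
$$

and discarding earns $0\le\xi_0$. So the yield of any policy or DAP control is at most the expected $\xi$-value of its labels. This proves $J_N^*\le\hat J_N$ and bounds the DAP value by $g$.

Conversely, take a label $\alpha$. Sell with probability $s(Q)=\mathbb P(\alpha=0,\ \xi_0>0\mid Q)$, and assign to $a$ with total probability $\mathbb P(\alpha=a\mid Q)$. Since $r'$ is nonincreasing, $r(s(Q)|Q)\ge\mathbb E[\xi_0;\,\alpha=0\mid Q]$. So the DAP value is $g$.

The maximum defining $g$ is attained by weak-\* compactness of the conditional label probabilities. Mixing labels gives concavity. By definition $\psi(v)=\max_y\{g(y)-v\cdot y\}$. If $v\in\partial g(y)$ and $\alpha$ is optimal for $y$, then $\psi(v)=\mathbb E[\xi_\alpha-v_\alpha]$, so $\alpha$ is almost surely a maximizer. ∎

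**Proof of Proposition 2.** Given the past, label $a$ is chosen with probability $Y_{t,a}$ and the expected yield is $g(Y_t)$. This is sampling without replacement, which proves the first claims.

For the last claim, let $\alpha$ be optimal for $\rho$. Keep it with probability $\min\{1,y_\alpha/\rho_\alpha\}$, and otherwise relabel so as to obtain distribution $y$. As $\xi\ge0$,

$$
g(y)\ge g(\rho)-\sum_{a\in\mathcal A_0}(1-y_a/\rho_a)^+\,\mathbb E[\xi_a;\,\alpha=a].
$$

The hypergeometric variance gives

$$
\mathbb E(1-Y_{t,a}/\rho_a)^+\le\frac12\sqrt{\frac{1-\rho_a}{\rho_a}}\sqrt{\frac{N-t}{t(N-1)}} .
$$

Sum over $t$, using $\sum_t\sqrt{(N-t)/t}\le\pi N/2$. ∎

**Proof of Proposition 3.** After smoothing, $\psi$ is a constant plus $\delta\,\mathbb E\log\sum_a\exp((\xi_a-v_a)/\delta)$, where $\xi$ is the unperturbed vector. Let $q_a$ be the corresponding logit probabilities. Then $\nabla^2\psi$ is the Laplacian $\mathcal L$ of the complete graph on $\mathcal A_0$ with edge weights $\delta^{-1}\mathbb E[q_aq_b]>0$, with row and column $0$ deleted. By convex duality, $g$ is smooth in the interior and $-\nabla^2g=\mathcal L^{-1}$.

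The all-minors matrix-tree theorem (Chaiken 1982) says that $\det\mathcal L\cdot(\mathcal L^{-1})_{ab}$ is the total weight of the spanning forests with two trees in which $a$ and $b$ lie in the tree not containing $0$. The weight of a forest is the product of its edge weights. Grouping the forests by the vertex set $S$ of that tree proves (a).

It follows that

$$
\nabla f=-\sum_Sh_S(\chi_S\cdot e)\chi_S,\qquad\mu:=-e\cdot\nabla f=\sum_{S\text{ separating}}h_S .\tag{8}
$$

Thus $|z\cdot\nabla f|\le A|z|\mu$. So $f$ is nonincreasing in the directions $se\pm z$ when $A|z|\le s$, which proves (b).

For (c), note that $(\chi_S\cdot e)(\chi_S\cdot(e_a-e_d))\ge0$ for every label $d$. Hence each difference $v_a-v_d$ of $v=\nabla g(y-me)$ is nondecreasing in $m$. The events $F_m$ on which $a$ is the optimal label for $y-me$ therefore decrease in $m$, and $\mathbb P(F_m)=y_a-m$. On $F_0$, the variable $M=\sup\{m:\xi\in F_m\}$ is distributed as Lebesgue measure on $(0,y_a)$. By continuity, $\xi_a-\xi_b\ge f(y-Me)$. Integrating proves (c). ∎

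**Proof of Proposition 4.** Set each $h_S$ to zero outside $\Omega$. Integrating (8) along lines parallel to $e$ gives $\int\mu\le c$, and hence $\int h_S\le c$.

*Averages.* Let $V$ have density proportional to $\prod_i\cos^2(2\pi x_i)$ on $[-\frac14,\frac14]^A$. This density is symmetric and has finite Fisher information. Let $V_j$ be independent copies of $\ell_jV$, and let $\phi_j$ be the density of $\sum_{i\ge j}V_i$. Then $\phi_j$ is supported in $B(0,\ell_j/2)$, and $\int|\nabla\phi_j|\le c/\ell_j$.

Put $h_{S,j}=h_S*\phi_j$ and $f_j=f*\phi_j$. Define $\bar h_{S,k}=\langle h_{S,k}\rangle_{B_k}$. Let $P_k$ be the affine function with the same mean and mean gradient as $f_k$ on $B_k$. By (8), its gradient is $-H_ke$.

*Part (i).* For $|z|\le\ell_k$, Proposition 3(b) gives

$$
\ell_k\kappa_k\le\int_{-4A\ell_k}^{4A\ell_k}\mu(\rho+z+se)\,ds .
$$

Averaging over $z$ yields $\kappa_k\le c\langle\mu\rangle_{B(\rho,5A\ell_k)}$. The Hardy–Littlewood weak-type inequality now shows that, outside a set of volume $c/\lambda$, all $\kappa_k\le\lambda$.

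Next, $R_k=\langle\mu*\phi_k\rangle_{B_k}\ge2^{-A}\langle\mu\rangle_{B_{k+1}}$. So $\kappa_{k+n}\le cR_k$ when $2^{n-1}\ge5A$. Finally, differentiating the kernel shows that for $j\ge k$ and separating $S$,

$$
h_{S,j}\le-e\cdot\nabla f_j\le c\,2^{j-k}\kappa_k\quad\text{on }B(\rho,5\ell_k/2).\tag{9}
$$

In particular $R_k\le c\kappa_k$.

*Part (ii).* Define

$$
\Phi(x)=\int_0^\infty\frac{\min\{x,s\}}{s(1+s/\lambda)^{3/4}}\,ds .
$$

This function is increasing and concave, and

$$
\Phi''(x)=-\frac{1}{x(1+x/\lambda)^{3/4}},\qquad\Phi(x)\le c\lambda\min\{(x/\lambda)^{3/4},(x/\lambda)^{1/4}\}.
$$

Since $h_{S,j}(y)=\mathbb E\,h_{S,j+1}(y+V_j)$, the Jensen gaps

$$
D_{S,j}(y)=\Phi(h_{S,j}(y))-\mathbb E\,\Phi(h_{S,j+1}(y+V_j))
$$

are nonnegative. Put $D_j=\sum_SD_{S,j}$ and

$$
G_k(\rho)=\sum_{j\ge k}2^{-(j-k)/8}\langle D_j\rangle_{B(\rho,2\ell_k)} .
$$

Let $j\ge k$, let $y\in B(\rho,2\ell_k)$, and let $S$ be separating. Finite Fisher information and Cauchy–Schwarz give the first inequality below. The formula for $\Phi''$, together with (9) and $\kappa_k\le\lambda$, gives the second:

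$$
\ell_j^2|\nabla h_{S,j}(y)|^2\le c\operatorname{Var}h_{S,j+1}(y+V_j)\le c\,2^{7(j-k)/4}\kappa_kD_j(y).
$$

By (8), it follows that $\ell_j^4|\nabla^2f_j|^2\le c\,\ell_k^2\,2^{-(j-k)/4}\kappa_kD_j$ on $B(\rho,2\ell_k)$.

Write $f-P_k=(f_k-P_k)+\sum_{j\ge k}(f_{j+1}-f_j)$. Apply Poincaré's inequality twice to the first term. Apply Taylor's formula to the others, using $f_j=\mathbb Ef_{j+1}(\cdot+V_j)$ and $\mathbb EV_j=0$. This gives

$$
\|f-P_k\|_{L^2(B_k)}\le c\sum_{j\ge k}\ell_j^2\|\nabla^2f_j\|_{L^2(B(\rho,2\ell_k))},
$$

and (ii) follows by Cauchy–Schwarz.

*Summability.* It remains to show that $G=\sum_{k\ge k_0}G_k$ satisfies $\|G\|_2^2\le c\lambda$. Chebyshev's inequality then gives $\operatorname{vol}\{G>\lambda\}\le c/\lambda$.

Let $Z_{k_0}$ be uniform on $[-2,3]^A$, and let $Z_{j+1}=Z_j+V_j$. Then $h_{S,j}(Z_j)$ is a nonnegative martingale with mean at most $c$. By Doob's inequality, its supremum exceeds $x$ with probability at most $c/x$. The bound on $\Phi$ shows that $\Phi^*=\sup_j\Phi(h_{S,j}(Z_j))$ satisfies

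$$
\mathbb E(\Phi^*)^2\le c\lambda^2\int_0^\infty\min\{x^{1/2},x^{-1/2}\}\frac{dx}{\lambda x}\le c\lambda .
$$

Let $\mathcal D=\sum_jD_{S,j}(Z_j)$, truncated at first to finitely many terms. Given $Z_{k_0},\dots,Z_j$, the expected sum of the terms with index at least $j$ is at most $\Phi(h_{S,j}(Z_j))$. Hence $\mathbb E\mathcal D^2\le2\,\mathbb E[\mathcal D\,\Phi^*]$, and so $\mathbb E\mathcal D^2\le c\lambda$.

Now let $\varphi\ge0$ be in $L^2$, with Hardy–Littlewood maximal function $\mathcal M\varphi$. The density of $Z_j$ equals $5^{-A}$ on the support of $D_j$, and the density of $Z_\infty$ is at most $5^{-A}$. Also $B(Z_j,2\ell_k)\subset B(Z_\infty,3\ell_k)$ for $k\le j$. Therefore

$$
\int\varphi G=\sum_j\sum_{k\le j}2^{-(j-k)/8}\int D_j(y)\langle\varphi\rangle_{B(y,2\ell_k)}\,dy\le c\,\mathbb E\Big[\mathcal M\varphi(Z_\infty)\sum_jD_j(Z_j)\Big]\le c\sqrt\lambda\,\|\varphi\|_2 .
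$$

The last step uses Cauchy–Schwarz and the $L^2$ maximal inequality. Duality gives $\|G\|_2^2\le c\lambda$. ∎

**Proof of Proposition 5.** We have $G_j\le\theta_j$, and $\kappa_i\le2^{i-j}\kappa_j$ for $i\ge j$. Compare Proposition 4(ii) at scales $j$ and $j+1$. Equivalence of norms on affine functions gives

$$
|P_j(\rho)-P_{j+1}(\rho)|+\ell_j|(H_j-H_{j+1})e|\le c\,\ell_j\sqrt{\theta_j\kappa_j}.\tag{10}
$$

Since $P_j(\rho)\to f(\rho)$, summing (10) also gives $|P_j(\rho)-f(\rho)|\le c\ell_j\sqrt{\theta_j\kappa_j}$.

Let $\bar\kappa=\max_{k_0\le j\le k}2^{-\epsilon(k-j)}\kappa_j$, and suppose the maximum is attained at $j$. If $j<k_0+n$, then $\kappa_j\le\lambda$ gives $\bar\kappa\le c\theta$. Otherwise Proposition 4(i) and (10) give

$$
\kappa_j\le cR_{j-n}\le cR+c\sum_{i=j-n}^{k-1}\sqrt{\theta_i\kappa_i}\le cR+c\,2^{\epsilon(k-j)}\sqrt{\theta\bar\kappa}.
$$

In either case $\bar\kappa\le c(R+\theta)$. Choosing $j$ with $s\ell\le\ell_j<2s\ell$ proves (a).

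We have also shown that $\sqrt{\theta_i\kappa_i}\le c2^{\epsilon(k-i)}\sigma$ for $i\le k$. For $i\ge k$, it follows that $\sqrt{\theta_i\kappa_i}\le c2^{(1+\epsilon)(i-k)/2}\sigma$. Summing (10) over finer scales proves (b).

Summing (10) over coarser scales gives $|(H_j-H_k)e|\le c2^{\epsilon(k-j)}\sigma$ for $j\le k$. With Proposition 4(ii) and the bound on $|P_j(\rho)-f(\rho)|$, this yields

$$
\langle(f-L)^2\rangle_{B_j}\le c\,\ell_j^2\,2^{2\epsilon(k-j)}\sigma^2 .
$$

Choosing $2s\ell\le\ell_j<4s\ell$ proves (c).

For (d), Proposition 3(b) shows that $f(y-me)$ is at least the average of $f$ over the cube $B(y-me/2,\ \ell/(2A))$. The average of $L$ over this cube is $L(y)+mR/2$. The cube lies in $B(\rho,2s\ell)$, so by (c) the average of $|f-L|$ over it is at most $cs^{(A+3)/2}\ell\sigma\le cs^{A+1}\ell\sigma$. ∎

## References

- Arlotto, A., I. Gurvich. 2019. Uniformly bounded regret in the multi-secretary problem. arXiv:1710.07719.
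- Balseiro, S., J. Feldman, V. Mirrokni, S. Muthukrishnan. 2011. Yield optimization of display advertising with ad exchange. arXiv:1102.2551.
- Besbes, O., Y. Kanoria, A. Kumar. 2024. Dynamic resource allocation: Algorithmic design principles and spectrum of achievable performances. arXiv:2205.09078.
- Bray, R. L. 2024. Logarithmic regret in multisecretary and online linear programs with continuous valuations. arXiv:1912.08917.
- Brown, D. B., J. E. Smith, P. Sun. 2010. Information relaxations and duality in stochastic dynamic programs. *Oper. Res.* 58.
- Bumpensanti, P., H. Wang. 2020. A re-solving heuristic with uniformly bounded loss for network revenue management. arXiv:1802.06192.
- Chaiken, S. 1982. A combinatorial proof of the all minors matrix tree theorem. *SIAM J. Algebraic Discrete Methods* 3.
- Chen, Y., W. Wang. 2025. Beyond non-degeneracy: Revisiting certainty equivalent heuristic for online linear programming. arXiv:2501.01716.
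- Dorronsoro, J. R. 1985. A characterization of potential spaces. *Proc. Amer. Math. Soc.* 95.
- Garsia, A. M. 1973. *Martingale Inequalities*. Benjamin.
- Gupta, A., G. Guruganesh, B. Peng, D. Wajc. 2019. Stochastic online metric matching. arXiv:1904.09284.
- Jasin, S., S. Kumar. 2012. A re-solving heuristic with bounded revenue loss for network revenue management with customer choice. *Math. Oper. Res.* 37.
- Jiang, J., W. Ma, J. Zhang. 2025. Degeneracy is OK: Logarithmic regret for network revenue management with indiscrete distributions. arXiv:2210.07996.
- Lueker, G. S. 1998. Average-case analysis of off-line and on-line knapsack problems. *J. Algorithms* 29.
- Reiman, M. I., Q. Wang. 2008. An asymptotically optimal policy for a quantity-based network revenue management problem. *Math. Oper. Res.* 33.
- Rockafellar, R. T., R. J.-B. Wets. 1976. Nonanticipativity and $L^1$-martingales in stochastic optimization problems. *Math. Programming Stud.* 6.
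- Teng, Y., Z. Yang. 2026. Computational hardness of online stochastic matching. arXiv:2611.23157.
- Vera, A., S. Banerjee. 2021. The Bayesian prophet: A low-regret framework for online decision making. arXiv:1901.05028.
- Wang, Y., H. Wang. 2022. Constant regret re-solving heuristics for price-based revenue management. arXiv:2009.02861.
- Zhang, J. 2026. Tight lower bounds for the multi-secretary problem via Bellman certificates. arXiv:2607.02150.
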